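\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{emp}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Stable hulls of finite covers of curves]{Stable hulls of finite covers of curves:\\ general bases and optimal ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu showed that a finite cover of curves over the function field of a Dedekind scheme acquires a minimal semi-stable model, dominating given models of the two curves, after a finite separable extension. We prove this over every quasi-compact quasi-separated integral base, up to a generically \'etale alteration. Over a Dedekind base, when the given models are semi-stable and the residue characteristics are zero or exceed the degree $d$ of the cover, we show that an extension of degree $E(d)$ suffices. The integer $E(d)$ is explicit, depends only on $d$, and is optimal for every $d$.
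\end{abstract}

\maketitle

Let $S$ be an integral scheme with function field $K$, and let $f:X\to Y$ be a finite morphism of degree $d$ between smooth, projective, geometrically connected curves over $K$. A \emph{semi-stable model} of $f$ is a finite morphism of semi-stable models of $X$ and $Y$ which extends $f$. Given models $\X,\Y$ of the two curves, the \emph{stable hull} of $\X\dashrightarrow\Y$ is the smallest semi-stable model of $f$ dominating $\X$ and $\Y$. Following work of Coleman \cite{Col} and Liu--Lorenzini \cite{LL}, Liu proved that over a Dedekind scheme the stable hull exists after some finite separable extension of $K$, and commutes with flat base change (\cite{Liu}, Theorem 0.2). We remove the hypothesis on the base, and we determine how large the extension has to be.

\begin{theorem}[see \ref{proof-A}]\label{A}
Let $S$ be integral, quasi-compact and quasi-separated, and let $\X,\Y$ be models of $X,Y$ over $S$. There exist a generically \'etale alteration $S'\to S$ and a semi-stable model $\X'\to\Y'$ of $f$ over $S'$, dominating $\X_{S'}$ and $\Y_{S'}$, with the following property. For every normal integral scheme $T$ dominating $S'$, the morphism $\X'_T\to\Y'_T$ is the stable hull of $\X_T\dashrightarrow\Y_T$.
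\end{theorem}

If $S$ is Dedekind, taking for $T$ the normalization of $S'$ gives back Liu's theorem. Let $E(d)$ be the least common multiple of the integers
\[
d,\qquad bc\ \ (b+c\le d),\qquad 2bc\ \ (b+c+5\le d),\qquad ab^2\ \ (a\ge3,\ a(b+2)\le d),
\]
where $a,b,c$ are positive integers. For $d=1,\dots,8$ its values are $1$, $2$, $6$, $12$, $60$, $360$, $2520$, $5040$. The prime number theorem gives $\log E(d)\sim 3d/2$.

\begin{theorem}[see \ref{proof-B}, \ref{optimal}, \ref{wild}]\label{B}
Let $S$ be Dedekind and let $\X,\Y$ be semi-stable. Let $S_{\rm bad}$ be the finite set of points of $S$ over which $f$ does not extend to a finite morphism $\X\to\Y$.
\begin{enumerate}[\rm(1)]
\item Suppose that the residue characteristic at each point of $S_{\rm bad}$ is $0$ or greater than $d$. Let $K'/K$ be a finite separable extension whose ramification indices above $S_{\rm bad}$ are all divisible by $E(d)$. Then the stable hull exists over the normalization of $S$ in $K'$. In particular one can take $[K':K]\le E(d)$.
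\item If $e$ is not a multiple of $E(d)$, there are $f$ of degree $d$ and semi-stable $\X,\Y$ over $\C[[\pi]]$ with no stable hull over $\C[[\pi^{1/e}]]$.
\item If residue characteristics $p$ with $0<p\le d$ are allowed, the degree of the extension needed is not bounded in terms of $d$.
\end{enumerate}
\end{theorem}

The bound in (1) is independent of the genera, of the models and of the branch locus. The last two families in the definition of $E(d)$ cannot be omitted: for instance $2^7$ divides $E(21)$, but no product $bc$ with $b+c\le21$.

Both theorems come from one observation. Liu builds the stable hull by alternately making the models semi-stable and the morphism finite, and uses a Galois closure to see that the process ends. We show that, suitably arranged, it always ends after three inverse images (Theorem \ref{three}), and that two are not enough (Remark \ref{two}).

Let us recall the closest earlier results. Amini, Baker, Brugall\'e and Rabinoff extended Liu's theorem to non-archimedean fields of rank one, again by iteration (\cite{ABBR}, \S\S4--5). Theorem \ref{A} for $f={\rm Id}$ is due to Temkin \cite{Tem}, and we use his theorem. Over an excellent base, Liu noted that de Jong's work \cite{dJ} gives semi-stable models of $f$, without minimality (\cite{Liu}, Remark 3.9). Maugeais states without proof, in the introduction of \cite{Mau}, that stable covers form a proper stack over $\mathbb Z$; that statement is close to our Corollary \ref{stable}. Explicit tame extensions are given in \cite{LL} for Galois covers, and Kummer extensions in \cite{Hel} for covers tame in codimension one. These results start from a field, or a model, adapted to the branch locus, so they give no bound in terms of $d$.

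Section 1 describes the stable hull over an algebraically closed valued field. Theorem \ref{A} is deduced in Section 2. Section 3 contains the bound of Theorem \ref{B}, and Section 4 the examples which show that it is optimal.

\medskip
\noindent{\bf Convention.} A \emph{model} is a flat, projective, finitely presented scheme over the base with the given generic fiber. An \emph{alteration} is a proper surjective morphism of integral schemes inducing a finite extension of function fields. It is \emph{generically \'etale} if this extension is separable, and all our alterations are. References to \cite{Liu} follow the numbering of the arXiv version.

\section{Vertex sets}

In this section the ground field $L$ is algebraically closed and complete for a non-trivial valuation of rank one. We write $X,Y$ also for the Berkovich curves. The facts recalled below are in \cite{BPR}, \S\S2--4, and \cite{ABBR}, \S\S3--5.

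A \emph{vertex set} is a non-empty finite set $V$ of points of type $2$. It is \emph{semi-stable} if its complement is a disjoint union of open discs and finitely many open annuli. The points which reduce to generic points of the special fiber of a model form a vertex set. This identifies semi-stable models with semi-stable vertex sets, and domination with inclusion.

Let $\Sigma(V)$ be the smallest closed connected subset of $X$ containing $V$, all loops, and all points of positive genus. It is a finite graph. Its leaves lie in $V$ or have positive genus, and its complement is a disjoint union of open discs. We write $[x,\Sigma(V)]$ for the path from a point $x$ to this graph. The set
\[
h(V)=V\cup\{\text{points of positive genus}\}\cup\{\text{points of valence}\ge3\text{ in }\Sigma(V)\}
\]
is the smallest semi-stable vertex set containing $V$, and $\Sigma(h(V))=\Sigma(V)$. If $V$ is semi-stable, every vertex set between $V$ and $\Sigma(V)$ is semi-stable.

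The next lemma is standard. It is used in a similar way to construct compatible skeleta in \cite{ABBR} and \cite{Wel}.

\begin{lemma}\label{disc}
Let $W\subset Y$ be a semi-stable vertex set and $D\subset X$ an open disc with $f(D)\cap W=\emptyset$. Then $f(D)$ is an open disc disjoint from $\Sigma(W)$. Closed discs in $D$ are mapped onto closed discs, and the path from $x\in D$ to the boundary of $D$ is mapped homeomorphically onto the path from $f(x)$ to the boundary of $f(D)$.
\end{lemma}

\begin{proof}
The set $f(D)$ lies in an open disc or annulus of $Y\setminus W$. So $f|_D$ is given by a bounded non-constant power series, and the assertions follow from its Newton polygon.
\end{proof}

\begin{theorem}\label{three}
Let $V\subset X$ and $W\subset Y$ be vertex sets. Put
\begin{align*}
V_0&=h(V),& W_0&=h(W\cup f(V_0)),\\
V_1&=h(f^{-1}(W_0)),& W_1&=h(f(V_1)),\\
V_2&=h(f^{-1}(W_1)),& W_2&=f(V_2),\qquad V_3=f^{-1}(W_2).
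\end{align*}
Then $V_3$ and $W_2$ are semi-stable. They form the smallest pair of semi-stable vertex sets $V'\supset V$, $W'\supset W$ with $V'=f^{-1}(W')$. Moreover, with $\Gamma_i=\Sigma(V_i)$ and $\Delta_i=\Sigma(W_i)$,
\begin{equation}\label{graphs}
\Delta:=\Delta_1=\Delta_2,\qquad \Gamma:=\Gamma_2=\Gamma_3=\Gamma_1\cup f^{-1}(\Delta).
\end{equation}
\end{theorem}

\begin{proof}
Both sequences increase, and any pair $(V',W')$ as in the statement contains all their terms. Put $\Delta=\Delta_1$. Lemma \ref{disc} applies to $W_0$ and to each component of $X\setminus\Gamma_1$. It gives $f([x,\Gamma_1])\subset[f(x),\Delta_0]$ for all $x$. Hence
\begin{equation}\label{path}
x\in f^{-1}(\Delta)\ \Longrightarrow\ [x,\Gamma_1]\subset f^{-1}(\Delta).
\end{equation}
The graph $\Gamma_2$ is the union of $\Gamma_1$ and of the paths $[x,\Gamma_1]$ with $x\in f^{-1}(W_1)$. So $\Gamma_2\subset\Gamma_1\cup f^{-1}(\Delta)$.

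Conversely, let $x\in f^{-1}(\Delta)\setminus\Gamma_1$. Then $f(x)\in\Delta\setminus\Delta_0$, so the closed disc with boundary $f(x)$ contains a point $w\in W_1$. By Lemma \ref{disc}, the closed disc with boundary $x$ contains a preimage $x'$ of $w$. Thus $x\in[x',\Gamma_1]\subset\Gamma_2$, and $\Gamma_2=\Gamma_1\cup f^{-1}(\Delta)$.

A point of $V_2$ either lies in $f^{-1}(W_1)$, which contains $V_1$, or has valence $\ge3$ in $\Gamma_2$ but not in $\Gamma_1$. In the second case it lies on one of the added paths. By \eqref{path}, $V_2\subset f^{-1}(\Delta)$. Therefore $W_1\subset W_2\subset\Delta_1$ and $V_2\subset V_3\subset\Gamma_2$, which proves the theorem.
\end{proof}

\section{Stable hull over an arbitrary base}

We now carry out the operations of Theorem \ref{three} on models. Until \ref{proof-A}, $S$ is integral and Noetherian. We replace $S$ by alterations without changing notation.

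\begin{emp}{\bf Test points.}
A \emph{test point} is a dominant morphism $\xi:\Spec\cO_L\to S$, with $L$ as in Section 1. Every non-generic point of $S$ is the image of the closed point under some test point, because its local ring is dominated by a discrete valuation ring of $K$.

Let $\cP$ be a proper $S$-scheme with a morphism $X\to\cP_K$. Let $V_\xi(\cP)$ be the set of points of $X_L^{\rm an}$ whose reduction in the special fiber of $\cP_{\cO_L}$ is not a closed point. For a model this is its vertex set. It is unchanged if we compose with a finite morphism $\cP\to\cP'$, and $V_\xi(\cP\times_S\cP')=V_\xi(\cP)\cup V_\xi(\cP')$. We use the same notation for $Y$.

Fix models $\X,\Y$. A \emph{competitor} is a semi-stable model $\X''\to\Y''$ of $f$ which dominates $\X_T$ and $\Y_T$, over some normal integral scheme $T$ dominating $S$. The schemes $\X''$ and $\Y''$ are then normal. A model $\cP$ of $X$ (resp.\ $Y$) is \emph{forced} if, for every competitor, $\X''$ (resp.\ $\Y''$) dominates $\cP_T$. This property is preserved by alterations of $S$.
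\end{emp}

\begin{emp}\label{operations}{\bf Three operations.}
If $X$ is a closed subscheme of the generic fiber of a projective $S$-scheme, its Zariski closure becomes flat after blowing up $S$ and taking the strict transform \cite{RG}. We call the resulting model simply the \emph{closure}.

(a) Let $\cP$ be a model of $X$, and $\cQ$ a model of $X$ or of $Y$. Let $\cP\vee\cQ$ be the closure of $X$ in $\cP\times_S\cQ$. We define the join of two models of $Y$ in the same way.

(b) Sending $y$ to the divisor $f^*y$ defines $Y\to\Sym^dX={\rm Hilb}^dX$. As $f$ is faithfully flat, this is a proper monomorphism, hence a closed immersion. For a model $\cP$ of $X$, let $f_*\cP$ be the closure of $Y$ in $\Sym^d_S\cP=\cP^d/\mathfrak S_d$.

(c) Let $\cP$ be a model of either curve. Temkin proves the following (\cite{Tem}, Theorems 1.1, 1.2 and 1.5). After an alteration, $\cP$ is dominated by a semi-stable model $\st(\cP)$, its \emph{stable modification}, such that no component of a geometric fiber which is contracted in $\cP$ is a smooth rational curve meeting the other components in at most two points. Over a normal base, a model with this property is dominated by every semi-stable model which dominates $\cP$.
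\end{emp}

\begin{lemma}\label{forced}
These operations take forced models to forced models. At every test point,
\[
V_\xi(f_*\cP)=f(V_\xi(\cP)),\qquad V_\xi(\st(\cP))=h(V_\xi(\cP)).
\]
The set $V_\xi(\cP\vee\cQ)$ is $V_\xi(\cP)\cup V_\xi(\cQ)$ for models of the same curve, and is $V_\xi(\cP)\cup f^{-1}(V_\xi(\cQ))$ if $\cP,\cQ$ are models of $X,Y$ respectively.
\end{lemma}

\begin{proof}
The assertions on joins are clear.

The defining property of $\st(\cP)$ is preserved by base change, so $\st(\cP)$ is forced if $\cP$ is. Its vertex set is semi-stable and contains $V_\xi(\cP)$, and each additional vertex has positive genus or valence $\ge3$. So this set is $h(V_\xi(\cP))$.

Since $\cP^d\to\Sym^d_S\cP$ is finite, a point $y$ has closed reduction in $\Sym^d_S\cP$ exactly when all its preimages have closed reduction in $\cP$. This gives $V_\xi(f_*\cP)$.

Finally, let $\cP$ be forced and let $\X''\to\Y''$ be a competitor. Let $Z$ be the normalization of $\Y''$ in a normal closure $M$ of $K(\X'')/K(\Y'')$. The embeddings of $K(\X'')$ in $M$, each repeated as often as the inseparable degree, give $d$ morphisms $Z\to\X''\to\cP$. The induced morphism $Z\to\Sym^d_S\cP$ lifts the rational map $\Y''\dashrightarrow\Sym^d_S\cP$. So $Z$ surjects onto the closure of the graph of this rational map. That closure is therefore quasi-finite, proper and birational over the normal scheme $\Y''$, hence isomorphic to it. Thus the rational map is a morphism, and $\Y''$ dominates $(f_*\cP)_T$.
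\end{proof}

\begin{emp}\label{proof-A}{\bf Proof of Theorem \ref{A}.}
Suppose first that $S$ is Noetherian. After finitely many alterations we can form
\begin{equation}\label{construction}
\begin{aligned}
\X_0&=\st(\X),&\Y_0&=\st(\Y\vee f_*\X_0),\\
\X_i&=\st(\X_{i-1}\vee\Y_{i-1})\quad(i=1,2,3),\qquad&
\Y_i&=\st(\Y_{i-1}\vee f_*\X_i)\quad(i=1,2).
\end{aligned}
\end{equation}
All these models are semi-stable and forced, and $f$ extends to a morphism $\X_3\to\Y_2$. At a test point $\xi$, their vertex sets are the sets $V_i,W_i$ of Theorem \ref{three} for $V=V_\xi(\X)$ and $W=V_\xi(\Y)$. In particular $V_\xi(\X_3)=f^{-1}(V_\xi(\Y_2))$, so no component of the special fiber at $\xi$ is contracted. Test points reach all non-generic points of the base. Hence $\X_3\to\Y_2$ is quasi-finite, and so finite. Since $\X_3$ and $\Y_2$ are forced, this morphism has the required property.

In general, $S$ is a filtered limit of integral schemes $S_i$ of finite type over $\mathbb Z$, with affine dominant transition maps (\cite{TT}, C.9). The models and $f$ descend to some $S_i$ and its function field. Let $S_i'\to S_i$ be the alteration just obtained. Take for $S'$ the closure in $S\times_{S_i}S_i'$ of a point of its generic fiber over $S$. It is a generically \'etale alteration of $S$ dominating $S_i'$, and we pull the models back to it. \qed
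\end{emp}

The \emph{stable model} of $f$ is the smallest of all its semi-stable models.

\begin{corollary}\label{stable}
Let $S$ be as in Theorem \ref{A} and let $g(X)\ge2$. Over some generically \'etale alteration $S'$, there is a semi-stable model of $f$ whose pull-back to every normal integral scheme $T$ dominating $S'$ is the stable model of $f$ over $T$.
\end{corollary}

\begin{proof}
As above we may assume that $S$ is Noetherian. After an alteration, $X$ has a semi-stable model, hence a stable model $\X$. The stabilization of any semi-stable model of $X$ over $T$ is $\X_T$, because $T$ is normal and the scheme of isomorphisms between stable curves is finite (\cite{DM}, 1.11). The last paragraph of the proof of Lemma \ref{forced} then shows that every semi-stable model of $f$ over $T$ dominates $\X_T$ and $(f_*\X)_T$. Apply Theorem \ref{A} to $\X$ and $f_*\X$.
\end{proof}

\section{The ramification bound}

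Let $F$ be a complete discretely valued field with separably closed residue field $k$ of characteristic $p\ge0$. Let $L$ be its completed algebraic closure. For $n$ invertible in $k$, let $F_n$ be its unique extension of degree $n$. For a curve $X$ over $F$, a point $x\in X_L^{\rm an}$ of type $2$ restricts to a discrete valuation on $F(X)$. Let $m(x)$ be the ramification index of this valuation over $F$. We call $x$ \emph{split} over $F$ if $m(x)=1$ and the residue field of the valuation is separable over $k$. Vertices of semi-stable models over $\cO_F$ are split, and the image under $f$ of a split point is split.

For a closed point $s$ of a Dedekind scheme $S$, let $F^{(s)}$ be the fraction field of the completed strict henselization at $s$. It defines a test point, again written $s$.

\begin{lemma}\label{split}
Let $S$ be Dedekind and suppose that $X$ has a semi-stable model over $S$. Let $\cP$ be a model such that, for all closed $s$, the points of $V_s(\cP)$ are split over $F^{(s)}$. Then $\st(\cP)$ exists over $S$.
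\end{lemma}

\begin{proof}
The normalization of $\cP$ is finite over $\cP$ (\cite{Liu}, Lemma 4.2). The valuations of its vertical prime divisors are restrictions of points of the sets $V_s(\cP)$. So they have ramification index $1$ and separable residue fields, and the fibers of the normalization are geometrically reduced. By \cite{Liu}, Propositions 2.7 and 2.14, a normal model with geometrically reduced fibers of a curve with semi-stable reduction has a stable modification over $S$.
\end{proof}

Until \ref{proof-B}, we work over $F$, we assume $p=0$ or $p>d$, and $\X,\Y$ are semi-stable over $\cO_F$. We use the notation of Theorem \ref{three} for their vertex sets.

\begin{lemma}\label{tame}
The models $\X_0,\Y_0$ of \eqref{construction} exist over $\cO_F$. All the models of \eqref{construction} exist over some $\cO_{F_N}$.
\end{lemma}

\begin{proof}
By Lemma \ref{split}, only inverse images can require an extension. Let $y=f(x)$ be split over $F_n$. The ramification index $e$ and the residue degree of $F_n(X)/F_n(Y)$ at $x$ are at most $d$, hence invertible in $k$. By Abhyankar's lemma, $x$ is split over $F_{ne}$.
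\end{proof}

\begin{proposition}\label{bound}
For every $x\in V_3$, the integer $m(x)$ divides $E(d)$.
\end{proposition}

\begin{proof}
Fix a prime $\ell$. Replacing $F$ by the largest subextension of $F_N$ of degree prime to $\ell$ replaces $m(x)$ by its $\ell$-part. So we may assume that $G=\Gal(F_N/F)$ is a cyclic $\ell$-group. Its subgroups are totally ordered.

\smallskip
\noindent\emph{Step 1. Notation.}
The group $G$ acts on the graphs $\Gamma,\Delta$ and on the residue curves $C_t$ of their vertices $t\in V_3\cup W_2$. It fixes $\Gamma_0$ and $\Delta_0$ pointwise, and acts trivially on $C_t$ for $t\in V_0\cup W_0$. We denote stabilizers by $G_t$, and write $I(t)$ for the kernel of the action of $G_t$ on $C_t$. This is the inertia group at $t$ of the tame extension of function fields induced by $F_N/F$. Hence $m(t)=[G:I(t)]$.

A \emph{direction} at $t$ is a closed point of $C_t$, or equivalently a branch of the Berkovich curve at $t$. For $t\in V_3$, let $\deg t$ be the degree of $C_t\to C_{f(t)}$, and let $\deg u$ be the ramification index of this map at a direction $u$. The degree of a set of points is the sum of their degrees. Each fiber of $f$ has degree $d$.

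A direction at $t$ is \emph{descending} if it points into an open disc with boundary $t$ disjoint from $\Gamma_0$ (on $Y$, from $\Delta_0$). If $t'$ lies in this disc and $u$ is the direction, then $G_{t'}\subset G_u\subset G_t$. If $t\notin V_0\cup W_0$, then $C_t$ is rational. There are then one or two non-descending directions, according as $t$ is off or on $\Gamma_0\cup\Delta_0$, and $G_t$ fixes them. If $G_t\ne I(t)$, it acts by rotations, fixing two directions and permuting the others freely modulo $I(t)$. We record two consequences for such $t$.
\begin{enumerate}[\rm(R1)]
\item Among any three directions at $t$, one is descending with stabilizer $I(t)$.
\item Let $u$ be a direction fixed by $G_t$. A generator of $G_t$ acts on the tangent line at $u$ by a root of unity $\zeta$ of order $[G_t:I(t)]$. If $t\in V_3$, it acts on the tangent line at $f(u)$ by $\zeta^{\deg u}$.
\end{enumerate}

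Put $y=f(x)$, $H=G_y$, $I=I(y)$, and
\[
a=[G:H],\qquad b=[H:I],\qquad c=[I:I(x)].
\]
Then $m(x)=abc$. \emph{We suppose that $abc$ does not divide $E(d)$}, and seek a contradiction. Note that every integer from $1$ to $d$ divides $E(d)$. Call a direction $u$ at a point of $f^{-1}(y)$ \emph{free} if $G_u\subset I$.

The group $(G_x\cap I)/I(x)$ acts faithfully on $C_x$ over $C_y$. If $G_x\subset I$, this gives $\deg(Hx)\ge bc$. This case occurs when $y\in W_0$, and gives $abc=c\le d$; so $y\notin W_0$. If $G_x\not\subset I$, then $b>1$ and $\deg x\ge c$. Moreover a free direction at $x$ then has stabilizer $I(x)$, so has $bc$ conjugates under $H$. Therefore:
\begin{equation}\label{atx}
\parbox{0.8\textwidth}{if $\deg(Hx)<bc$, then $b>1$, $\deg x\ge c$, and no free direction at $x$ has an $H$-fixed image.}
\end{equation}

\smallskip
\noindent\emph{Step 2. Returns.}
Let $D$ be the union of $y$ and of the discs in the descending directions at $y$. It is closed and disjoint from $W_0$. A \emph{return} is a descending direction at a point of $f^{-1}(y)$ whose image is not descending.

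Let $u$ be a descending direction of $\Gamma_1$ at a point of $f^{-1}(D)$. Descend along $u$ to a leaf of $\Gamma_1$. This leaf maps to $W_0$, so the path leaves $f^{-1}(D)$. It first does so through a return, whose stabilizer is contained in $G_u$. We say that $u$ \emph{leads to} this return.

A leaf of $\Delta$ which lies in $D$ belongs to $f(V_1)\setminus W_0$. So it is the image of a point of valence $\ge3$ in $\Gamma_1$, outside $V_0$.

\smallskip
\noindent\emph{Step 3. Suppose that $b>1$ and that no return is free. Then no point of $f^{-1}(y)$ has valence $\ge3$ in $\Gamma_1$, and $y\notin W_1$. Moreover there is $z\in f^{-1}(y)$, with $\deg z\ge2$, carrying a direction $u$ with stabilizer $I(z)$ and with $H$-fixed image.}

By Step 2, no descending direction of $\Gamma_1$ at a point of $f^{-1}(y)$ is free. The first assertion follows from (R1).

Suppose that a direction of $\Delta$ at $y$ is not fixed by $H$. It is then descending with stabilizer $I$. Beyond it lies a leaf $f(z_1)$ of $\Delta$, as in Step 2, with $G_{z_1}\subset I$. A descending direction of $\Gamma_1$ at $z_1$ leads to a free return, which is excluded. So the directions of $\Delta$ at $y$ are fixed by $H$, and there are at most two of them. Hence $y\notin W_1$.

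As $y\in f(V_2)$, some $z\in f^{-1}(y)$ has valence $\ge3$ in $\Gamma$. By (R1), $\Gamma$ has a descending direction $u$ at $z$ with stabilizer $I(z)\subset I$. It does not lie in $\Gamma_1$. By \eqref{graphs} its image lies in $\Delta$, so is fixed by $H$.

If $G_z\ne I(z)$, the $G_z$-conjugates of $u$ show that $\deg z\ge2$. If $G_z=I(z)$, then $z\notin\Gamma_0$ and all directions at $z$ are free. As $z$ is not a leaf of $\Gamma_1$, it is not on $\Gamma_1$. So three directions at $z$ map to at most two directions at $y$, and again $\deg z\ge2$.

\smallskip
\noindent\emph{Step 4. The case $a=1$.}
Here $bc>d$, so \eqref{atx} applies. Either by a free return or by Step 3, some $z\in f^{-1}(y)$ carries a free direction with $H$-fixed image. Then $\deg(Hz)\ge b$ and $x\notin Hz$. Thus $b+c\le d$, a contradiction.

\smallskip
\noindent\emph{Step 5. Sheets.}
From now on $a>1$. Then $y\notin\Delta_0$, and $D$ is a closed disc with $a$ pairwise disjoint conjugates. Let $U$ be the complement of their union. Call the connected components of $f^{-1}(U)$ \emph{sheets}. Their degrees over $U$ add up to $d$. A direction at a point of $f^{-1}(y)$ is \emph{upward} if it maps to the non-descending direction at $y$. The degree of a sheet is the sum of the degrees of the upward directions pointing into it.

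The graph $\Gamma_0$ is fixed by $G$, so lies in a single sheet $U_0$. A path from $\Gamma_0$ enters any other sheet through a conjugate of a return. If $R$ is the number of returns, there are therefore $aR$ sheets besides $U_0$. The disc $D$ contains a leaf $f(z_1)$ of $\Delta$ as in Step 2. Since $z_1\notin\Gamma_0$, the graph $\Gamma_1$ has two descending directions at $z_1$. They lead to distinct returns, so $R\ge2$.

The complement of $U_0$ is a disjoint union of closed discs with boundary points in $f^{-1}(Gy)$. We \emph{label} each of these discs, and the points and sheets in it, by the image in $Gy$ of its boundary point. Labels are $G$-equivariant, so each is carried by $R$ sheets. Let $O\subset f^{-1}(y)$ be an $H$-orbit. Since $H$ acts trivially on $Gy$, the points of $O$ have the same label. Their upward directions point into $U_0$ or into sheets with that label. Hence
\[
d\ge\deg O+(a-1)R\ge\deg O+a.
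\]
As $a+bc>d$, we get $\deg O<bc$ for every $O$. In particular \eqref{atx} applies.

Suppose that a return is free. Its sheet has at least $ab$ conjugates, and every upward direction pointing into one of them is free. By \eqref{atx} none of these directions is at $x$. So $d\ge ab+c$, a contradiction. Thus Step 3 applies. Take $z$ and $u$ as given there; by \eqref{atx}, $x\notin Hz$.

\smallskip
\noindent\emph{Step 6. Two inequalities.}
For $t\in f^{-1}(y)$, let $k(t)\ge1$ be the number of upward directions at $t$. Summing over $f^{-1}(y)$, put
\[
\kappa=\sum(k(t)-1),\qquad \nu=\sum(\deg t+k(t)-2),\qquad \rho=\nu-2\kappa.
\]
The number of upward directions is $d-\rho$. We claim that
\begin{equation}\label{ineq}
R\ge\kappa+2,\qquad \nu\ge b+c-1.
\end{equation}

A connected component $P$ of $f^{-1}(D)$ is disjoint from $\Gamma_0$. Among the upward directions at its points, exactly one is not a return, namely that at the point of $P$ nearest to $\Gamma_0$. Hence
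\[
R=\kappa+\sum_P\bigl(\#(P\cap f^{-1}(y))-1\bigr).
\]
By Step 3, the point $z_1$ of Step 5 is not in $f^{-1}(y)$. So the component containing it has at least three points of $f^{-1}(y)$: the one nearest to $\Gamma_0$, and those carrying the two returns found in Step 5. This proves the first inequality.

The point $x$ contributes at least $c-1$ to $\nu$. It remains to see that $Hz$ contributes at least $b$. If $G_z\subset I$, then $Hz$ has at least $b$ points, each of degree $\ge2$. Otherwise $G_z$ acts non-trivially on $C_y$. Put $r=[G_z:I(z)]$, so that $r\cdot\#Hz\ge b$. It suffices to prove
\begin{equation}\label{atz}
\deg z+k(z)-2\ge r.
\end{equation}
The conjugates of $u$ give $\deg z\ge r$. If \eqref{atz} failed, $z$ would have a single upward direction, of degree $r$ and fixed by $G_z$. By (R2), $G_z$ would then act trivially on $C_y$. This proves \eqref{ineq}.

\smallskip
\noindent\emph{Step 7. The case $a=2$.}
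Each sheet receives an upward direction, so
\[
d\ge 2R+1+\rho\ge\nu+5\ge b+c+4.
\]
Since $2bc\nmid E(d)$, equality holds throughout. So each sheet receives exactly one upward direction. Moreover $Hz$ and $x$ contribute exactly $b$ and $c-1$ to $\nu$, and the other points of $f^{-1}(y)$ have degree $1$.

Here $b$ and $c$ are even, because $2\le b\le\deg(Hz)<bc$. So $d$ is even. The sheets other than $U_0$ come in conjugate pairs, so $U_0$ has even degree. The upward direction $u_0$ pointing into $U_0$ is therefore of even degree, and it is fixed by $H$. It is at $x$ or at a point of $Hz$.

If it is at $x$, then $U_0$ has degree $c$, and the upward directions at $Hz$ point into sheets with a single label. Hence $d\ge c+2b$, a contradiction. If it is at a point of $Hz$, then $G_z=H$, and \eqref{atz} forces $r=b$. A generator of $H$ then acts with the same order $b$ on $C_z$ and $C_y$. By (R2), $\deg u_0$ is odd, again a contradiction.

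\smallskip
\noindent\emph{Step 8. The case $a\ge3$.}
Let $\bar d\in[0,\ell-1]$ be the remainder of $d$ modulo $\ell$. We first prove
\begin{equation}\label{RH}
2d\ge a(b+c+3)+2\bar d.
\end{equation}
The paths from the points of $Gy$ to $\Delta_0$ all merge at a first common point $y^*$. Let $\Lambda$ be the union of the paths from $Gy$ to $y^*$, with the points of $Gy$ removed. Then $y^*$ is the only $G$-fixed point of $\Lambda$, and $G$ moves the directions of $\Lambda$ at $y^*$. Hence $y^*\in W_1\setminus W_0$, and $\Lambda\cap W_0=\emptyset$. Every loop of $X_L^{\rm an}$ meets $V_0$, so $f^{-1}(\Lambda)$ is a forest. Let $q$ be its number of components. The residue curves at its vertices are rational.

For a direction $v$ at $w\in\Lambda\cap W_2$, let $\rho(v)$ be $d$ minus the number of directions above $v$. The maps of residue curves are tame, so the Riemann--Hurwitz formula gives
\[
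\sum_v\rho(v)=2d-2\,\#f^{-1}(w).
\]
Above an edge of $\Delta$ between consecutive points of $W_2$, the map $f$ is a disjoint union of finite maps of annuli. So $\rho(v)$ takes the same value at both ends, namely $d$ minus the number of edges above it. Sum the formula over $w$, and count vertices and edges in $\Lambda$ and in $f^{-1}(\Lambda)$. We find that $2d-2q$ is the sum of the $\rho(v)$ over the directions $v$ which do not lead along $\Lambda$ to another vertex of $\Lambda$. These include $a$ directions leading to the points of $Gy$, and the two $G$-fixed directions $v_0,v_\infty$ at $y^*$. Thus
\[
2d-2q\ge a\rho+\rho(v_0)+\rho(v_\infty).
\]

Let $n_0$ be the number of $G$-fixed points in $f^{-1}(y^*)$. They lie in $U_0$. They also lie in distinct components of $f^{-1}(\Lambda)$, since a path joining two of them there would be fixed by $G$, hence contracted to $y^*$. Every sheet contains a component of $f^{-1}(\Lambda)$, so $q\ge aR+n_0$.

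Each of these $n_0$ points has exactly two $G$-fixed directions. The $G$-fixed directions above $v_0$ have total degree congruent to $d$ modulo $\ell$, and likewise for $v_\infty$. Hence $\rho(v_0)+\rho(v_\infty)\ge2\bar d-2n_0$. Altogether $2d\ge a(2R+\rho)+2\bar d$, and \eqref{RH} follows from \eqref{ineq}.

There are now three cases.
\begin{itemize}
\item If $b\ne c$, write $\{b,c\}=\{\beta,\gamma\}$ with $\gamma\ge\ell\beta$. As $a\ge3$ is a power of $\ell$, we have $\ell(a-2)\ge a$. So $d\ge a(\beta+\gamma)/2\ge a\beta+\gamma$.
\item If $b=c$ and $a\ge\ell^2$, then $d\ge ab\ge ab/\ell+\ell b$.
\item If $b=c$ and $a=\ell$, the integer $(d-\bar d)/\ell$ is at least $b+3/2$. So $d\ge a(b+2)$.
\end{itemize}
In each case $abc$ divides $E(d)$. This contradiction ends the proof.
\end{proof}

\begin{emp}\label{proof-B}{\bf Proof of Theorem \ref{B}(1).}
Let $s\in S_{\rm bad}$ and $F=F^{(s)}$. By Proposition \ref{bound}, the points of $V_3$, hence those of $W_2$, are split over $F_{E(d)}$. By Lemma \ref{split} they are the vertices of semi-stable models over that field, so they stay split over its finite extensions.

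Let $S'$ be the normalization of $S$ in $K'$, and let $s'\in S'$ lie above $s$. The field $F^{(s')}$ contains $F_{E(d)}$, because its ramification index is divisible by $E(d)$ and its units are $E(d)$-th powers. At closed points outside $S_{\rm bad}$ we have $V_3=V$ and $W_2=W$. Thus all vertices occurring in \eqref{construction} are split at all closed points of $S'$. Closures over a Dedekind scheme are flat. By Lemma \ref{split}, the construction \eqref{construction} can be carried out over $S'$ with no further alteration, and it yields the stable hull.

For the last assertion, if $S_{\rm bad}\ne\emptyset$, adjoin an $E(d)$-th root of an element of $K$ which is a uniformizer at every point of $S_{\rm bad}$. \qed
\end{emp}

\begin{remark}
Suppose that $g(X)\ge2$ and that $X,Y$ have semi-stable reduction over the Dedekind scheme $S$. Let $\X$ be the stable model of $X$. By Lemma \ref{split}, $\Y=\st(f_*\X)$ exists over $S$. The stable hull of this pair is the stable model of $f$. So Theorem \ref{B}(1) also bounds the extension in \cite{Liu}, Theorem 0.1. We do not claim that $E(d)$ is optimal for these particular pairs.
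\end{remark}

\section{Optimality}

Here $X=Y=\mathbb P^1$, with coordinate $t$ on $X$, and the valuation satisfies $v(\pi)=1$. We write $\eta_s$ for the boundary point of the disc $v\ge s$. For $s\in\mathbb Z$ it is the vertex of a smooth model.

We use the following perturbation. Given finitely many points of type $2$, adding $\pi^N/(t-\alpha)$ to $f$, with $N$ large, changes neither their images nor the maps of residue curves at these points. If $\alpha$ is not a pole of $f$, it keeps the old poles and raises the degree by one. Our arguments use only such data, so it is enough to construct examples of degree at most $d$.

\begin{lemma}\label{phi}
Let $a,b,c\ge2$. In each case below there is a rational function $\Phi(\theta)=\theta A(\theta^a)/B(\theta^a)$, with $A,B$ complex polynomials, and there are $\tau_1,\tau_2\in\C^*$, such that $\tau_1^a\ne\tau_2^a$, $B(\tau_i^a)\ne0$, and $\Phi-1$ vanishes to order exactly $c$ at $\tau_1$ and $b+1$ at $\tau_2$.
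\begin{enumerate}[\rm(i)]
\item $a=2$, with numerator and denominator of degree at most $n=b+c+1$.
\item $a\ge3$ and $b=c$, with numerator and denominator of degree at most $n=ab$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $P(\theta)=(\theta-1)^c(\theta-2)^{b+1}$ and
\[
\Phi(\theta)=\frac{P(-\theta)-P(\theta)}{P(-\theta)+P(\theta)}.
\]

(ii) Draw on the sphere $b$ black vertices $v_1,\dots,v_b$ around the equator, and join each by meridians to white vertices at the two poles. Double one of the edges at $v_1$. In the four-sided face east of $v_i$, attach to $v_i$ new white leaves: $a-3$ of them if $i=1$, and $a-2$ otherwise.

This connected bipartite graph has $ab$ edges. All black vertices have valence $a$, and the two poles have valences $b$ and $b+1$. The faces have degrees (half the number of sides) $1$, $a-1$, and $a$ repeated $b-1$ times. By Riemann's existence theorem there is a rational function $\psi$ of degree $ab$ whose multiplicities above $\infty$, $1$ and $0$ are those of the black vertices, the white vertices and the faces.

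Put the zeros of orders $1$ and $a-1$ at $0$ and $\infty$. Then $\psi(\lambda)=\lambda A(\lambda)^a/B(\lambda)^a$ with $\deg A=b-1$ and $\deg B=b$, and $\Phi(\theta)^a=\psi(\theta^a)$. Take for $\tau_1,\tau_2$ those $a$-th roots of the two multiple points of $\psi^{-1}(1)$ at which $\Phi=1$.
\end{proof}

\begin{proposition}\label{optimal}
Let $\ell^j$ be a prime power dividing $E(d)$. Over $\C((\pi))$ there are a morphism $f:\mathbb P^1\to\mathbb P^1$ of degree $d$ and smooth models $\X,\Y$ such that $\ell^j$ divides $m(x)$ for some $x\in V_3$. Consequently Theorem \ref{B}{\rm(2)} holds.
\end{proposition}

\begin{proof}
If the stable hull exists over $\C[[\pi^{1/e}]]$, every $x\in V_3$ is one of its vertices, so $m(x)$ divides $e$. This gives the last assertion.

Taking $\ell$-parts in the definition of $E(d)$, it suffices to realize $d$, the products $bc$ with $b\ge2$ and $b+c\le d$, and the members of the last two families whose parameters are powers of $\ell$ greater than $1$. Indeed, in the remaining cases the $\ell$-part is $1$ or divides one of these products $bc$. We always take $V=\{\eta_0\}$.

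\smallskip
\noindent\emph{The integer $d$.} Take $f=t^d$, $W=\{\eta_1\}$ and $x=\eta_{1/d}$.

\smallskip
\noindent\emph{The products $bc$.} Take $W=\{\eta_{-1}\}$ and
\[
f=t^{b-1}(t^{c+1}-1)/(t^b-\pi),
\]
of degree $b+c$. Both $z=\eta_{1/b}$ and $x=\eta_{-1/(bc)}$ map to $y=\eta_{-1/b}$. The path from $z$ to each of the $b$ roots of $t^b-\pi$ contains a preimage of $\eta_{-1}$. Together with the direction of $\eta_0$, this gives $z$ valence at least $b+1\ge3$ in $\Gamma_1$. So $y\in W_1$ and $x\in V_2$, while $bc$ divides $m(x)$.

\smallskip
\noindent\emph{The last two families.} Let $a,b,c\ge2$ be powers of $\ell$ as in Lemma \ref{phi}, with $c\le b$ and $n+2a\le d$. We must realize $abc$. Take $W=\{\eta_0\}$. Put $Q(\lambda)=(\lambda-\tau_1^a)(\lambda-\tau_2^a)$ and $q=t^a/\pi-\tau_2^a$. For $N$ large, define
\[
g=\frac{tA(t^a/\pi)+\pi Q(t^a/\pi)}{B(t^a/\pi)},\qquad
f=g+\frac{\pi^{3N}}{q(q-\pi^N)}.
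\]
These functions are defined over $\C((\pi))$, and $\deg f\le n+2a$. Put $\varpi=\pi^{1/a}$, $\theta=t/\varpi$, $\varepsilon=\pi/\varpi$ and $\delta=v(\varepsilon)=(a-1)/a$. Then $g/\varpi=\Phi(\theta)+\varepsilon Q(\theta^a)/B(\theta^a)$. In terms of $u_i=\theta-\tau_i$,
\[
g/\varpi-1=\alpha_1u_1^{c}+\varepsilon\beta_1u_1
\quad\text{and}\quad
g/\varpi-1=\alpha_2u_2^{b+1}+\varepsilon\beta_2u_2
\]
on the discs $v(u_1)>0$ and $v(u_2)>0$ respectively, with $\alpha_i,\beta_i$ units of $\C[[u_i]]$. Let $x,z,z_1$ be the boundary points of the discs
\[
v(u_1)\ge\frac{(b+1)\delta}{bc},\qquad v(u_2)\ge\frac{\delta}{b},\qquad v(u_2)\ge N.
\]
Let $y$ be the boundary point of the disc in $Y$ with center $\varpi$ and radius of valuation $1/a+(b+1)\delta/b$.

At $z$ the two terms of the expansion have equal valuation. So $g(z)=y$, and $b+1$ distinct directions at $z$ map to the direction of $\varpi$. At $x$ the first term dominates, because $c\le b$. So $g(x)=y$. For $N$ large the same statements hold for $f$.

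At $z_1$ we have $v(f-\varpi)\ge N$. So $w=f(z_1)$ lies beyond $y$ in the direction of $\varpi$. Two distinct directions at $z_1$ contain poles of $f$, given by $q=0$ and $q=\pi^N$. Hence they contain preimages of $\eta_0\in W_0$. A third direction leads to $\eta_0\in V$. Therefore $z_1\in V_1$ and $w\in W_1$, and $\Delta$ contains the path from $w$ to $\eta_0$, which passes through $y$.

By \eqref{graphs}, $z$ has valence at least $b+1$ in $\Gamma$. So $z\in V_2$, $y\in W_2$ and $x\in V_3$. Finally, the valuation of $t^a/\pi-\tau_1^a$ at $x$ is $(b+1)(a-1)/(abc)$. This fraction is in lowest terms, so $abc$ divides $m(x)$.
\end{proof}

\begin{remark}\label{two}
The third inverse image in Theorem \ref{three} is needed. If $f(x)\in W_1$, the proof of Proposition \ref{bound} ends by Step 5, since Step 3 cannot apply. Up to that point it uses only the first two families in $E(d)$. Let $E'(d)$ be their least common multiple. Then $f^{-1}(W_1)$, and hence $V_2$, is split over $F_{E'(d)}$. For $d=21$, the example with $a=2$ and $b=c=8$ has $2^7\mid m(x)$, whereas $2^7\nmid E'(21)$. So $x\in V_3\setminus V_2$.
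\end{remark}

\begin{proposition}\label{wild}
Let $F$ be complete and discretely valued, with algebraically closed residue field of characteristic $p$, where $0<p\le d$. For every $n$ there are a morphism $f:\mathbb P^1_F\to\mathbb P^1_F$ of degree $d$ and semi-stable models $\X,\Y$ whose stable hull exists over no extension of $F$ of degree at most $n$.
\end{proposition}

\begin{proof}
Let $g=t^p$ if $F$ has characteristic $0$, and $g=t^p-t$ otherwise. By Kummer or Artin--Schreier theory, the roots of the polynomials $g-\omega$, for $\omega\in F^*$, generate an infinite extension of $F$. Choose $\omega_1,\dots,\omega_r$ for which they generate an extension $M$ of degree greater than $n$.

Let $\X$ be any smooth model. Let $\Y$ be a semi-stable model having among its vertices small discs centered at the $\omega_i$, with radii in $|F^*|$. If these discs are small enough, their preimages under $g$ are disjoint discs, each containing exactly one root. Perturb $g$ to a function $f$ of degree $d$ without changing the images of the boundary points of those discs. These points belong to $V_3$. If the stable hull exists over $F'$, they are fixed by the absolute Galois group of $F'$. So are the roots, and $M\subset F'$.
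\end{proof}

This completes the proof of Theorem \ref{B}.

\end{document}
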